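# Minimax Additive Regression on Infinitely Many Estimated Principal Component Scores

Claude

*Autonomous unpublished manuscript*

*Abstract:* We determine how well a Hilbert-space-valued response can be predicted by a model that is additive in all the principal component scores of an infinite-dimensional predictor. The scores must be estimated, they may be dependent and non-Gaussian, and no eigengap is assumed. Estimating them adds the term $\sum_k\min(b_k^2,M_k/n)$ to the minimax risk, where $b_k$ is the size of the $k$th component map and $M_k$ is an effective multiplicity of the $k$th eigenvalue. Our upper and lower bounds agree up to constants whenever the rate is regularly varying, and always up to one logarithm. For regularly spaced eigenvalues and $b_k=k^{-\beta}$, the known-score rate is attainable if and only if $\beta\ge1$. For $\beta<1$, the minimax rate is $n^{-(2\beta-1)/(\beta+1)}$, and additive regression on the estimated scores misses it by a power of $n$. The optimal estimator rests on a gap-free localization result for sample principal components.

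## 1 Introduction

A common way to regress on a functional or other infinite-dimensional predictor is to compute its principal component (PC) scores and fit an additive model to them. Müller and Yao (2008) introduced this functional additive model. Its arguments are imperfect variables, because the eigenvectors that define the scores are unknown. The basic theoretical question is how much accuracy this costs.

For a fixed number of scores and simple eigenvalues, the cost is typically negligible. Results of this kind include Zhu et al. (2014) for penalized least squares, and Han et al. (2018) for the smooth backfitting (SBF) method of Mammen et al. (1999). Jeon and Van Bever (2022) developed a general SBF theory for Hilbertian responses and imperfect variables. Their Remark 4 leaves out a diverging number of scores for technical reasons. However, a fixed number of scores cannot give consistency when infinitely many are relevant. Wong et al. (2019) obtained upper bounds with a diverging number of estimated scores. More recently, Jiao and McKeague (2026) treated infinitely many scores in a fixed basis, and Ferrere et al. (2026) found minimax rates for a growing number of observed predictors. We know of no minimax theory for the functional additive model that accounts for the unknown eigenvectors.

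The difficulty is more than technical. With regularly spaced, polynomially decaying eigenvalues, the optimal squared error for the $k$th eigenvector is of order $k^2/n$ (Hall and Horowitz (2007), Wahl (2022); see Yan and Yao (2026) for discretely observed curves). Individual scores of index beyond $\sqrt n$ are therefore out of reach. This is harmless in linear regression, where only the span of the scores matters, but additivity is destroyed by rotating the scores.

To state the model, let $X$ and $Y$ take values in separable Hilbert spaces $\mathbb H_*$ and $\mathbb H\neq\{0\}$. Suppose that

$$
X=\mu+\sum_{k\ge1}\sqrt{\lambda_k}\,\xi_k\psi_k,\qquad Y=F(X)+\epsilon,\qquad F(X)=f_0+\sum_{k\ge1}f_k(\xi_k).\tag{1.1}
$$

Here $(\lambda_k,\psi_k)$ are eigenpairs of the covariance operator $\Sigma$ of $X$, the $\psi_k$ are orthonormal, and the scores $\xi_k$ are uncorrelated with mean zero and variance one. We observe $n$ independent copies $(X^i,Y^i)$. The risk of an estimator $\hat F$ is $\mathrm E\|\hat F(X)-F(X)\|^2$, where $X$ is independent of the data.

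We find the minimax risk in (1.1), with a formula that covers close and repeated eigenvalues. It shows when infinitely many scores can be estimated at no cost. It also shows that the usual two-stage approach can be suboptimal, in which case the responses have to take part in finding the scores.

Section 2 gives the conditions on $X$, examples and the localization result. Section 3 constructs the estimator, and Section 4 gives the minimax rates. Section 5 treats plug-in estimators and Section 6 concludes. The proofs are in the Supplementary Material.

Throughout, $s\ge2$ and $\kappa\ge3$ are fixed. Positive constants $c,C$, and those implied by $\asymp$, depend only on $(s,\kappa)$ and, in specific examples, on the constants defining the example. We write $|\cdot|$ for the norms of $\mathbb H_*$, $\ell^2$ and $\mathbb R^m$, and $\|\cdot\|$ for the norm of $\mathbb H$ and the operator norm. We put $\mathrm{Var}(Z)=\mathrm E\|Z-\mathrm EZ\|^2$.

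## 2 Examples of predictors and imperfect scores

### 2.1 Examples of predictors

**Condition (A).** For all $k,p\ge1$, the following holds, with $\xi=(\xi_1,\dots,\xi_p)$.

- (A1) $\lambda_1\ge\lambda_2\ge\cdots>0$ and $\sum_{j>k}\lambda_j\le\kappa k\lambda_k$.
- (A2) $\mathrm E\exp(\langle a,\xi\rangle^2/\kappa)\le2$ for unit vectors $a$, and $\mathrm{Var}\,g(\xi)\le\kappa\,\mathrm E|\nabla g(\xi)|^2$ for locally Lipschitz $g$.
- (A3) $\mathrm{Var}\big(\sum_{j\le p}g_j(\xi_j)\big)\le\kappa\sum_{j\le p}\mathrm{Var}\,g_j(\xi_j)$ for square integrable $g_j$.

Condition (A1) does not involve gaps. For large enough $\kappa$, it holds whenever $\lambda_k\asymp k^{-\alpha}$ with $\alpha>1$, and also under exponential decay. The second part of (A2) is a Poincaré inequality.

**Example 1.** (Score distributions) Conditions (A2) and (A3) hold for independent, uniformly sub-Gaussian, log-concave scores, since a log-concave law on $\mathbb R$ with unit variance has Poincaré constant at most 12 (Bobkov (1999)). This covers normal, uniform and truncated normal scores. The conditions also hold for dependent scores whose law has a density bounded away from zero and infinity with respect to such a product law. □

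For $0<t\le1$, define the *effective multiplicity* of $\lambda_k$ at resolution $t$ by

$$
M_k(t)=\sum_{j\ge1}\min\Big\{1,\frac{t^2\lambda_j^2}{(\lambda_j-\lambda_k)^2}\Big\},\tag{2.1}
$$

where terms with $\lambda_j=\lambda_k$ equal one. It is a smoothed count of the eigenvalues within relative distance $t$ of $\lambda_k$. The terms with $j\le k$ show that

$$
M_k(t)\ge\max(1,kt^2).\tag{2.2}
$$

**Example 2.** (Regular and clustered spectra) Suppose that (A1) holds and that, for some $\eta\in[0,1]$,

$$
\#\{j:|\lambda_j-\lambda_k|\le t\lambda_k\}\asymp k^\eta+tk,\qquad k\ge1,\quad 0\le t\le1/2.\tag{2.3}
$$

Then $M_k(t)\asymp k^\eta+tk$. Indeed, the terms of (2.1) at relative distance at most $t/2$ equal one. Those at relative distance above $1/2$ add up to at most $Ckt^2$ by (A1). Grouping the others dyadically gives at most $C\sum_{i\ge0}4^{-i}(k^\eta+2^itk)$.

We have (2.3) with $\eta=0$ under the usual spacing condition

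$$
\lambda_k-\lambda_{k+1}\asymp k^{-\alpha-1},\qquad\alpha>1,\tag{2.4}
$$

which Brownian motion satisfies. We have (2.3) with $\eta=1-1/d$ for an isotropic field on the sphere $\mathbb S^d$ with eigenvalue $(1+l)^{-\alpha d}$ on the harmonics of degree $l$. □

**Example 3.** (Geometric spectra) If $\lambda_{k+1}\le\lambda_k/2$ for all $k$, then $M_k(t)\le1+Ckt^2$. □

### 2.2 Localization of imperfect scores

Put $N=\lfloor n/10\rfloor$ and

$$
\hat\Sigma=\frac1{2N}\sum_{i=1}^N(X^{2i}-X^{2i-1})\otimes(X^{2i}-X^{2i-1}).
$$

Let $(\hat\lambda_j,\hat\psi_j)$ be its eigenpairs in decreasing order. Put $m_*=\lfloor c_0N\rfloor$ for a small constant $c_0$, and define the event

$$
\mathcal E=\{\pm(\hat\Sigma-\Sigma)\preceq(\Sigma+\lambda_{m_*})/8\}.
$$

Lemma S.1 shows that $\mathrm P(\mathcal E^c)\le e^{-cN}$ for large $N$. On the vectors that form $\hat\Sigma$, the $k$th true score is a linear combination of the standardized sample scores, with coefficients

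$$
u_{jk}=(\hat\lambda_j/\lambda_k)^{1/2}\langle\hat\psi_j,\psi_k\rangle .
$$

The following proposition says that these coefficients concentrate on a short window of consecutive indices.

**Proposition 1.** *Assume (A1) and (A2). There is a constant $c_1>0$ such that the following holds whenever $0<t\le1$ and $M_k(t)\le c_1Nt^2$. There is a possibly empty interval of integers $I_k$, determined by $\hat\Sigma$, $t$ and the law of $X$, with*

$$
\mathrm E\big(|I_k|\,1_{\mathcal E}\big)\le CM_k(t),\qquad \mathrm E\Big(1_{\mathcal E}\sum_{j\notin I_k}u_{jk}^2\Big)\le C\,\frac{M_k(t)}{Nt^2}.
$$

*Moreover, $\hat\lambda_j\ge\lambda_k/3$ and $|\hat\lambda_i-\hat\lambda_j|\le t\lambda_k$ for all $i,j\in I_k$.*

Under (2.4), take $t=w/k$ with $1\le w\le k$. A window of about $w$ sample scores then recovers $\xi_k$ with squared error $O(k^2/(nw))$. This is informative for $k$ up to a constant multiple of $n$. Perturbation bounds for individual eigenvectors, such as those of Jirak and Wahl (2023), need a relative gap condition that fails beyond $k\asymp\sqrt n$. Proposition 1 can be viewed as a non-asymptotic, infinite-dimensional counterpart of the limiting overlap formula of Ledoit and Péché (2011).

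## 3 Estimation method

Let $\ell=\lceil s\rceil-1$. Let $\mathcal H^s(b)$ consist of the maps $f:\mathbb R\to\mathbb H$ such that $\sup_x\|f^{(l)}(x)\|\le b$ for $1\le l\le\ell$ and $\|f^{(\ell)}(x)-f^{(\ell)}(x')\|\le b|x-x'|^{s-\ell}$. Linear maps are allowed.

**Condition (B).**

- (B1) $1=b_1\ge b_2\ge\cdots>0$ and $\sum_kb_k^2\le\kappa$.
- (B2) $\|f_0\|\le\kappa$, and $f_k\in\mathcal H^s(b_k)$ and $\mathrm Ef_k(\xi_k)=0$ for all $k\ge1$.
- (B3) $\mathrm E(\epsilon|X)=0$ and $\mathrm E(\|\epsilon\|^2|X)\le\kappa$.

Under (A) and (B), the series defining $F$ converges in $L^2$.

In view of Proposition 1, we let each component map act on a linear combination of neighbouring sample scores, and we choose the combination with the help of the responses. We discretize the combinations as in Baraud and Birgé (2014).

Split the data into five parts of $N$ pairs each. The first part gives $\hat\Sigma$, and the second gives a sample mean $\bar X$. The estimated scores are

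$$
\hat\xi_j(x)=\hat\lambda_j^{-1/2}\langle x-\bar X,\hat\psi_j\rangle,\qquad j\le m_*.
$$

We write $\hat\xi=\hat\xi(X)$. Let $\mathcal S_J$ be the spline-type space of dimension at most $CJ$ defined in Section S.1.

**Models.** A *term* is a quadruple $(I,r,v,J)$. Here $I$ is a nonempty interval of positive integers, $r,J\ge1$ are integers, and $v$ belongs to a fixed $2^{-r}$-net of the ball of radius 2 in $\mathbb R^I$. We take the net to have at most $e^{3r|I|}$ points.

A *code* $\tau$ consists of an integer $1\le m\le m_*$ and a finite multiset of terms $(I_l,r_l,v_l,J_l)$ with $I_l\subset\{1,\dots,m\}$. It is *admissible* if there is a matrix $V$, with columns $V_l\in\mathbb R^m$, such that

$$
\|V\|\le2,\qquad|V_l-v_l|\le2^{1-r_l}\quad\text{for all }l.\tag{3.1}
$$

Fix one such $V$ for each admissible code, taking $V_l=v_l$ for all $l$ when this is possible. For a large constant $L_0$, let $\mathcal C_\tau$ be the convex set of maps

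$$
g(z)=\sum_{j\le m}z_ja_j+\sum_lg_l(\langle V_l,z\rangle),\qquad a_j\in\mathbb H,\quad g_l\in\mathcal S_{J_l}\otimes\mathbb H,
$$

that satisfy $\sup_z\sum_j\|\partial_jg(z)\|^2\le L_0^2$. The weight of $\tau$ is $w_\tau=2m+5\sum_l(r_l|I_l|+J_l)$.

**Fitting.** For a pair of observations, write $\tilde Y=Y-Y'$ and $\tilde g=g(\hat\xi(X))-g(\hat\xi(X'))$. For each admissible $\tau$ with $w_\tau\le n$, let $g_\tau$ minimize $\sum\|\tilde Y-\tilde g\|^2$ over $g\in\mathcal C_\tau$, where the sum runs over the third part. A minimizer exists because, modulo constants, $\mathcal C_\tau$ is a bounded closed convex set in a Hilbert space.

**Selection.** We compare the fits by robust tests, following Audibert and Catoni (2011) and Baraud et al. (2017). Let $\varphi(x)=\mathrm{sign}(x)\log(1+|x|+x^2/2)$ and let $a_0>0$ be a small constant. With the sum running over the fourth part, define

$$
\mathcal T(\tau,\tau')=\sum\varphi\big(a_0\{\|\tilde Y-\tilde g_\tau\|^2-\|\tilde Y-\tilde g_{\tau'}\|^2\}\big),
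$$

$$
\hat\tau=\arg\min_\tau\Big[w_\tau+\max_{\tau'}\{\mathcal T(\tau,\tau')-w_{\tau'}\}\Big].
$$

Let $\check F$ be $g_{\hat\tau}(\hat\xi(\cdot))$ plus the mean of its residuals on the fifth part. The estimator $\hat F(x)$ is the projection of $\check F(x)$ onto the ball of radius $n$ in $\mathbb H$. If $m_*=0$ or $\hat\lambda_{m_*}=0$, we set $\hat F=0$. The procedure depends on $s$ and $\kappa$, but not on $(\lambda_k)$ or $(b_k)$.

**Proposition 2.** *Assume (A) and (B). Conditionally on the first two parts and on the event $\mathcal E$, every admissible $\tau$ and every $g\in\mathcal C_\tau$ satisfy*

$$
\mathrm E\|\check F(X)-F(X)\|^2\le C\big[\mathrm{Var}\{g(\hat\xi)-F(X)\}+w_\tau/n\big].
$$

## 4 Minimax error rates

Fix sequences $\lambda$ and $b$ satisfying (A1) and (B1). Let $\mathcal P(\lambda,b)$ be the set of all models (1.1) that satisfy (A) and (B) with these sequences. Let $\mathcal R_n$ be the minimax risk over $\mathcal P(\lambda,b)$, and let $\mathcal R_n^{\rm ora}$ be the minimax risk when the scores are observed. Put $M_k=M_k(b_k)$ and, for $y>0$,

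$$
R_0(y)=\frac1y\sum_{k\ge1}\min\big\{yb_k^2,(yb_k^2)^{1/(2s+1)}\big\},\qquad R(y)=R_0(y)+\sum_{k\ge1}\min\Big\{b_k^2,\frac{M_k}y\Big\}.
$$

The first theorem is the expected benchmark, and the second is our main result.

**Theorem 1.** *For all $n\ge1$, $\mathcal R_n^{\rm ora}\asymp R_0(n)$.*

**Theorem 2.** *For all $n\ge1$,*

$$
c\,R(n)\le\mathcal R_n\le\sup_{\mathcal P(\lambda,b)}\mathrm E\|\hat F(X)-F(X)\|^2\le\frac Cn\int_0^nR(y)\,dy.
$$

*The lower bound already holds for Gaussian $X$ and a real response with independent standard normal error.*

The upper bound is the running average of the lower bound. We have $R\le2\kappa$, the function $yR(y)$ is nondecreasing, and $R(y)\ge y^{-2s/(2s+1)}$ for $y\ge1$. Hence the average is always at most $(2\kappa+\log n)R(n)$. If $R$ has the order of a regularly varying function, its index exceeds $-1$, and Karamata's theorem gives

$$
\mathcal R_n\asymp R(n).
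$$

If $\sup_kM_k\le C$, termwise integration gives $\mathcal R_n\asymp\mathcal R_n^{\rm ora}$. Since $kb_k^2\le\kappa$, this applies to Example 3 for every $b$.

The formula has a simple interpretation. The rotation of $\psi_k$ towards $\psi_j$ is one unknown parameter. When the relative gap between $\lambda_j$ and $\lambda_k$ is much larger than $b_k$, the predictors determine this parameter accurately enough. Otherwise it has to be learned from the responses, at a cost of $1/n$.

For $b_k=k^{-\beta}$ with $\beta>1/2$, direct summation gives

$$
R_0(n)\asymp\begin{cases}n^{-(2\beta-1)/(2\beta)},&\beta<s+1/2,\\ n^{-2s/(2s+1)}\log n,&\beta=s+1/2,\\ n^{-2s/(2s+1)},&\beta>s+1/2.\end{cases}
$$

In Example 2, $M_k\asymp k^{\max(\eta,1-\beta)}$. Splitting the second sum in $R(n)$ where its two entries are of the same order yields the following result.

**Corollary 1.** *Let $b_k=k^{-\beta}$ with $\beta>1/2$, and assume (2.3). Then*

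$$
\mathcal R_n\asymp R_0(n)+n^{-(2\beta-1)/\{2\beta+\max(\eta,\,1-\beta)\}}.
$$

*If $\eta=0$, then $\mathcal R_n\asymp\mathcal R_n^{\rm ora}$ if and only if $\beta\ge1$, and $\mathcal R_n\asymp n^{-(2\beta-1)/(\beta+1)}$ for $\beta<1$. If $\eta>0$, then $\mathcal R_n\asymp\mathcal R_n^{\rm ora}$ if and only if $\beta\ge s(1+\eta)+1/2$.*

For example, take $s=2$. With infinitely many estimated scores, the univariate rate $n^{-4/5}$ is attained for Brownian motion exactly when $\beta>5/2$. For the isotropic fields on $\mathbb S^2$ of Example 2, it is attained exactly when $\beta\ge7/2$.

## 5 Case of plug-in estimators

A *plug-in estimator* is any estimator of the form

$$
x\mapsto\sum_{j\le m_*}\hat g_j(\langle x,\hat\psi_j\rangle)
$$

with square integrable summands. The maps $\hat g_j$ may depend on all the data in any way. The $\hat\psi_j$ may be the eigenvectors of $\hat\Sigma$, or those of the usual sample covariance operator of $X^1,\dots,X^n$. Thus SBF, spline and penalized estimators based on up to $m_*\asymp n$ estimated PC scores are all included.

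**Theorem 3.** *Assume (2.4) and let $b_k=k^{-\beta}$ with $\beta>1/2$.*

*(i) If $\beta>1$, some plug-in estimator has maximal risk at most $CR_0(n)$ over $\mathcal P(\lambda,b)$.*

*(ii) For large $n$, every plug-in estimator has maximal risk at least $cn^{-(2\beta-1)/2}$. If $\beta<1$, this exceeds $\mathcal R_n$ by a power of $n$.*

For $\beta=3/4$, the rate is $n^{-1/3}$ with observed scores and $n^{-2/7}$ with unobserved scores. No plug-in estimator improves on $n^{-1/4}$.

## 6 Conclusion

We obtained the minimax rate of additive regression on infinitely many estimated PC scores, for Hilbertian responses with two moments and without an eigengap. The price of the imperfect scores is governed by the effective multiplicities $M_k$. Under regular spacing, the usual two-stage approach can be optimal when $\beta>1$ and cannot be when $\beta<1$.

Some questions remain open. A logarithmic gap is possible when $R$ is irregular, and we have not decided whether plug-in estimators are optimal at $\beta=1$. Our estimator searches over exponentially many codes, and we do not know whether the rate for $\beta<1$ is attainable in polynomial time.

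---

# Supplementary Material

We identify the closed span of the $\psi_k$ with $\ell^2$, so that $\psi_k=e_k$ and $\Sigma$ is diagonal. In the upper bounds we assume that $n$ exceeds a large constant, since they are trivial otherwise.

The variance inequalities in (A2) and (A3) extend to Hilbert-valued maps coordinatewise. They extend by truncation to the maps of infinitely many scores used below. The Poincaré inequality tensorizes over independent copies. In particular, the scores of $(X-X')/\sqrt2$ satisfy (A2) with a constant depending only on $\kappa$. Thus $\hat\Sigma$ is the empirical second moment of $N$ independent centered vectors with covariance $\Sigma$ whose scores satisfy (A2).

## S.1 Some general lemmas

We use Theorem 9 of Koltchinskii and Lounici (2017) in the following form. Let $y$ be a centered Hilbertian vector with trace-class covariance $\Gamma$, such that the sub-Gaussian norm of each $\langle y,a\rangle$ is at most a constant times its $L^2$ norm. Let $\hat\Gamma$ be the empirical second moment of $N$ independent copies. For $u\ge1$, with probability at least $1-e^{-u}$,

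$$
\|\hat\Gamma-\Gamma\|\le C\big(\sqrt{\|\Gamma\|v}+v\big),\qquad v=(\mathrm{tr}\,\Gamma+u\|\Gamma\|)/N.\tag{S.1}
$$

Define $A:\ell^2\to\mathbb R^{m_*}$ by $A_{jk}=(\lambda_k/\hat\lambda_j)^{1/2}\langle\hat\psi_j,\psi_k\rangle$. Then $\hat\xi=A(\xi-\bar\xi)$, where $\bar\xi$ is the score sequence of $\bar X$.

**Lemma S.1.** *If $c_0$ is small, then $\mathrm P(\mathcal E^c)\le e^{-cN}$. On $\mathcal E$: (i) $|\hat\lambda_j-\lambda_j|\le\lambda_j/4$ for $j\le m_*$; (ii) $2/3\preceq AA^*\preceq4/3$; (iii) the squared singular values of $(u_{jk})_{j\ge1,\,k\le m_*}$ lie in $[3/4,5/4]$.*

*Proof.* Apply (S.1), with $u=c_0N$, to the vectors multiplied by $(\Sigma+\lambda_{m_*})^{-1/2}$. Their covariance has norm at most one and trace at most $(1+\kappa)m_*$. This gives the probability bound. On $\mathcal E$,

$$
\tfrac78\Sigma-\tfrac18\lambda_{m_*}\preceq\hat\Sigma\preceq\tfrac98\Sigma+\tfrac18\lambda_{m_*}.
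$$

The min-max principle gives (i). Restricting these inequalities to the span of $\hat\psi_1,\dots,\hat\psi_{m_*}$, where $\lambda_{m_*}\preceq\frac43\hat\Sigma$, gives (ii). Restricting them to the span of $\psi_1,\dots,\psi_{m_*}$ gives (iii). □

**Lemma S.2.** *Let $m=\lceil4\kappa+1\rceil K\le m_*$, and let $u_k=(u_{jk})_{j\le m}$, padded with zeros. Then $\hat\lambda_m<\lambda_K/3$ on $\mathcal E$, and every deterministic $a\in\mathbb R^K$ satisfies*

$$
\mathrm E\Big(1_{\mathcal E}\Big|\sum_{k\le K}a_k(e_k-A^*u_k)\Big|^2\Big)\le C|a|^2K/N.
$$

*Proof.* By (A1), $(m-K)\lambda_m\le\kappa K\lambda_K$. Hence $\hat\lambda_m\le5\lambda_K/16$ on $\mathcal E$.

Let $\hat Q$ be the projection onto the orthogonal complement of $\hat\psi_1,\dots,\hat\psi_m$. Put $h=\Sigma^{-1/2}a$ and $\Delta=\hat\Sigma-\Sigma$. The vector to be bounded is $\Sigma^{1/2}\hat Qh$. We have $\hat Qh=\hat\Sigma\hat Q\Sigma^{-1}h-\hat Q\Delta\Sigma^{-1}h$, and iteration gives, on $\mathcal E$,

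$$
\hat Qh=-\sum_{l\ge0}\hat\Sigma^l\hat Q\Delta\Sigma^{-l-1}h.
$$

On $\mathcal E$ we also have $\|(\Sigma+\lambda_K)^{1/2}\hat Q\|^2\le\frac87\cdot\frac43\lambda_K\le2\lambda_K$. Thus

$$
|\Sigma^{1/2}\hat Qh|\le2\lambda_K\sum_{l\ge0}(\lambda_K/3)^l\,\big|(\Sigma+\lambda_K)^{-1/2}\Delta\Sigma^{-l-1}h\big|.
$$

For deterministic $h'$, the fourth moments provided by (A2) give

$$
\mathrm E\big|(\Sigma+\lambda_K)^{-1/2}\Delta h'\big|^2\le\frac CN\sum_j\frac{\lambda_j}{\lambda_j+\lambda_K}|\Sigma^{1/2}h'|^2\le\frac{CK}N|\Sigma^{1/2}h'|^2.
$$

Since $|\Sigma^{1/2}\Sigma^{-l-1}h|\le\lambda_K^{-l-1}|a|$, Minkowski's inequality finishes the proof. □

We now define $\mathcal S_J$. Fix a smooth $\chi$ with support $[-1,1]$ such that $\sum_{i\in\mathbb Z}\chi(\cdot-i)=1$. Put $\chi_i(x)=\chi(12J\arctan x-i)$, and keep those $i$ for which the support of $\chi_i$ meets $[-2\sqrt J,2\sqrt J]$. Let $\mathcal S_J$ be the span of $1$, $x$ and the functions $x^l\chi_i(x)$ with $0\le l\le\ell$.

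**Lemma S.3.** *For $f\in\mathcal H^s(b)$, there is $g\in\mathcal S_J\otimes\mathbb H$ such that, for all $x$,*

$$
\|g'(x)\|+\|g''(x)\|\le Cb,\qquad\|f(x)-g(x)\|\le CbJ^{-s}(1+|x|)^{2s+1}.
$$

*Proof.* Assume without loss that $f(0)=0$. Let $\zeta$ be a smooth cutoff that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Put $f_*(x)=f(x)\zeta(x/\sqrt J)$. Since $\|f(x)\|\le b|x|$, we have $f_*\in\mathcal H^s(Cb)$ and $\|f(x)-f_*(x)\|\le CbJ^{-s}|x|^{2s+1}$.

Choose $x_i$ in the support of $\chi_i$ with $|x_i|\le2\sqrt J$. Then $\pi/2-|\arctan x_i|\ge1/(3\sqrt J)$, while $\arctan$ varies by at most $1/(6J)$ on that support. Hence $1+x^2\asymp1+x_i^2$ there. The support has length of order $h_i=(1+x_i^2)/J\le5$, and $|\chi_i^{(l)}|\le Ch_i^{-l}$ for $l\le2$.

Let $p_i$ be the Taylor polynomial of $f_*$ of degree $\ell$ at $x_i$, and put $g=\sum_i\chi_ip_i$. On the support of $\chi_i$, we have $\|(p_i-f_*)^{(l)}\|\le Cbh_i^{s-l}$ almost everywhere for $l\le2$. The claims follow from $g-f_*=\sum_i\chi_i(p_i-f_*)$ and $s\ge2$. □

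## S.2 Proof of Proposition 1

Rescale so that $\lambda_k=1$. By (2.2), $k\le m_*$ if $c_1$ is small. Define

$$
\Omega=\Sigma(\Sigma+1)^{-1}=\mathrm{diag}(\omega_j),\qquad\hat\Omega=(\Sigma+1)^{-1/2}\hat\Sigma(\Sigma+1)^{-1/2}=\frac1N\sum_iy_iy_i^\top.
$$

The $y_i$ are independent and centered with covariance $\Omega\preceq1$, and they satisfy a Poincaré inequality with constant $C$. Note that $\omega_k=1/2$, and that $\|\hat\Omega-\Omega\|\le1/8$ on $\mathcal E$. For $\theta\in[1/2,3/2]$, put

$$
H=(\Sigma+1)^{-1/2}(\hat\Sigma-\theta)(\Sigma+1)^{-1/2}=\hat\Omega-\theta(1-\Omega),\qquad G=(H-\mathrm it)^{-1}.
$$

Then $G^\top=G$, $\|G\|\le1/t$ and $\mathrm{Im}\,G=tGG^*$. Also put

$$
T=\mathrm E\,\mathrm{tr}(\Omega GG^*),\qquad\bar T=\sum_j\frac{\omega_j}{(2\omega_j-1)^2+t^2}.
$$

Treat $\lambda_j\ge1/2$ and $\lambda_j<1/2$ separately, and use (A1) and (2.2) for the latter. This gives

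$$
t^2\bar T\le CM_k(t),\qquad t^{-2}\le2\bar T,\qquad\mathrm{tr}\,\Omega\le2\bar T.\tag{S.2}
$$

Hence $\bar T/N$ and $1/(Nt^2)$ are as small as we wish when $c_1$ is small.

**Lemma S.4.** *There is a deterministic $\theta\in[1/2,3/2]$ for which $T\le C\bar T$ and $\mathrm E|HGe_k|^2\le C\bar T/N$.*

*Proof.* We use the leave-one-out identities of random matrix theory, as in Bai and Zhou (2008). In place of a stability analysis of the resulting equation, we choose $\theta$ by the intermediate value theorem.

Whenever we split an expectation on $\mathcal E$, the integrand is bounded by a polynomial in $N$ and $\mathrm{tr}\,\hat\Omega$. By the Cauchy–Schwarz inequality, $\mathcal E^c$ then contributes at most $Ce^{-cN}$.

Let $G_1$ be defined like $G$, with $y_1y_1^\top/N$ removed from $H$. Put

$$
\gamma_1=1-y_1^\top Gy_1/N,\quad q_1=|Gy_1|^2/N,\quad\gamma=\mathrm E\gamma_1,\quad q=\mathrm Eq_1,\quad q_+=q+1/N.
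$$

Then $G_1-G=G_1y_1y_1^\top G/N$, $Gy_1=\gamma_1G_1y_1$ and $\mathrm{Im}\,\gamma_1=-tq_1$.

*Step 1: comparison of $q$ and $T$.* Since $H+\theta$ is compact, $H$ has an orthonormal eigenbasis. An eigenpair $(h,w)$ satisfies $h=\langle w,\hat\Omega w\rangle+\theta\langle w,\Omega w\rangle-\theta$. So, on $\mathcal E$,

$$
h\ge-1/4\quad\text{implies}\quad\langle w,\Omega w\rangle\ge1/20.\tag{S.3}
$$

Splitting the spectrum at $-1/4$ gives $\mathrm{tr}(\hat\Omega GG^*)\le23\,\mathrm{tr}(\Omega GG^*)+16\,\mathrm{tr}\,\hat\Omega$ on $\mathcal E$. By exchangeability, $Nq=\mathrm E\,\mathrm{tr}(\hat\Omega GG^*)$. Therefore

$$
q_+\le C(T+\bar T)/N.\tag{S.4}
$$

*Step 2: variances.* Differentiation gives

$$
d\gamma_1=-\frac2N\,dy_1^\top Gy_1+\frac2{N^2}\sum_i(y_i^\top Gy_1)\,dy_i^\top Gy_1 .
$$

Hence $|\nabla\gamma_1|^2\le8(q_1+\|\hat\Omega\|q_1^2)/N$. Also $\mathrm Eq_1^2\le q^2+t^{-2}\mathrm{Var}\,\gamma_1$. Since $1/(Nt^2)$ is small, the Poincaré inequality yields

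$$
\mathrm{Var}\,\gamma_1\le C(1+q)q_+/N.
$$

Let $B$ be a deterministic, complex, diagonal trace-class operator. Put $Z=y_1^\top G_1By_1$ and $S_B^2=\mathrm E\|G_1B\Omega^{1/2}\|_{\rm HS}^2$. Given $G_1$, the variable $Z$ is a quadratic form in the scores. By the Poincaré inequality, its conditional variance is at most $C\|\Omega^{1/2}G_1B\Omega^{1/2}\|_{\rm HS}^2$.

Its conditional mean is $\mathrm{tr}(B\Omega G_1)$, whose gradient in $y_i$ is $-2G_1B\Omega G_1y_i/N$ for $i\ge2$. The squared norms of these gradients sum to at most $4\|\hat\Omega\|(Nt^2)^{-1}\|G_1B\Omega^{1/2}\|_{\rm HS}^2$. It follows that

$$
\mathrm{Var}\,Z\le C(S_B^2+\|B\|^2).
$$

*Step 3: an approximate equation.* Put $D=\gamma\Omega-\theta(1-\Omega)-\mathrm it$. We have

$$
\hat\Omega G=1+\{\theta(1-\Omega)+\mathrm it\}G,\qquad\mathrm E\,\mathrm{tr}(B\hat\Omega G)=\mathrm E(\gamma_1Z).
$$

These identities give

$$
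\mathrm{tr}\,B-\mathrm E\,\mathrm{tr}(BDG)=\mathrm E\{(\gamma_1-\gamma)Z\}+\frac\gamma N\,\mathrm E(y_1^\top GB\Omega G_1y_1).
$$

The last expectation has modulus at most $(Nq)^{1/2}S_B$. In this step and the next, suppose that

$$
\mathrm{Re}\,\gamma=\theta.\tag{S.5}
$$

Then $|\gamma|\le3/2+q$, and the entries of $D$ are $D_j=\theta(2\omega_j-1)-\mathrm it(1+q\omega_j)$. By Step 2,

$$
|\mathrm E\,\mathrm{tr}(BDG)-\mathrm{tr}\,B|\le C(1+q)(q_+/N)^{1/2}(S_B+\|B\|).\tag{S.6}
$$

*Step 4: two choices of $B$.* First take $B=\Omega D^{-1}$. Then

$$
\|B\|\le\{t(1+q)\}^{-1},\qquad\mathrm{Im}\,\mathrm{tr}\,B\le4t(1+q)\bar T.
$$

The operator $G_1-G$ has rank at most one and norm at most $2/t$, so $S_B\le C\|B\|(T+\bar T)^{1/2}$. Take imaginary parts in (S.6), divide by $t$, and use (S.2) and (S.4). We get

$$
T\le4(1+q)\bar T+Ct^{-2}\{q_+(T+\bar T)/N\}^{1/2}\le4\bar T+C(\bar T/N)(T+\bar T).
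$$

As $T$ is finite and $\bar T/N$ is small, $T\le C\bar T$ and $q_+\le C\bar T/N$. Consequently,

$$
|\theta-1|\le|\gamma-1|\le(q\,\mathrm{tr}\,\Omega/N)^{1/2}\le C\bar T/N\le1/4.\tag{S.7}
$$

Next take $B=D_k^{-1}e_ke_k^\top$, where $D_k=-\mathrm it(1+q/2)$. Then $S_B+\|B\|\le2t^{-2}$, and (S.6) gives

$$
\mathrm E|HGe_k|^2=1-t\,\mathrm{Im}\,\mathrm EG_{kk}\le q/2+C\{q_+/(Nt^2)\}^{1/2}\le C\bar T/N.
$$

*Step 5: existence of $\theta$.* The function $\mathrm{Re}\,\gamma-\theta$ is continuous in $(\theta,t)$. Steps 1–4 apply with any $t'\in[t,1]$ in place of $t$, because $\bar T$ decreases in $t$. By (S.7), the function does not vanish at $\theta=1/2$ or $\theta=3/2$ for any such $t'$.

For $t'=1$, we have $|\gamma-1|\le\mathrm{tr}\,\Omega/N\le1/4$. So the function is positive at $\theta=1/2$ and negative at $\theta=3/2$. These signs persist down to $t'=t$. Hence (S.5) has a solution. □

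With this $\theta$, define

$$
I_k=\{j:|\hat\lambda_j-\theta|\le t(\hat\lambda_j+1)/8\}.
$$

This is an interval on which $1/3\le\hat\lambda_j\le2$, so the last assertion of Proposition 1 holds. We now work on $\mathcal E$, where $\frac78(\Sigma+1)\preceq\hat\Sigma+1\preceq\frac98(\Sigma+1)$.

Let $x$ lie in the span of $\{\hat\psi_j:j\in I_k\}$ and put $w=(\Sigma+1)^{1/2}x$. Then $|Hw|\le\frac9{64}t|w|$. Hence $H$ has at least $|I_k|$ eigenvalues in $[-t/4,t/4]$. By (S.3), $|I_k|\le Ct^2\,\mathrm{tr}(\Omega GG^*)$. Lemma S.4 and (S.2) give the first bound.

For the second bound, let $w=-\mathrm itGe_k$ and $\varepsilon=|HGe_k|$. Then $|e_k-w|=\varepsilon$ and $|Hw|=t\varepsilon$. The vector $x=\sqrt2(\Sigma+1)^{-1/2}w$ therefore satisfies

$$
|(\hat\Sigma+1)^{1/2}(e_k-x)|\le C\varepsilon,\qquad|(\hat\Sigma+1)^{-1/2}(\hat\Sigma-\theta)x|\le Ct\varepsilon.
$$

Let $\Pi$ be the projection onto the orthogonal complement of $\{\hat\psi_j:j\in I_k\}$. The second inequality and the definition of $I_k$ give $|(\hat\Sigma+1)^{1/2}\Pi x|\le C\varepsilon$. The first inequality then gives

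$$
\sum_{j\notin I_k}u_{jk}^2=|\hat\Sigma^{1/2}\Pi e_k|^2\le C\varepsilon^2.
$$

Lemma S.4 and (S.2) complete the proof. □

## S.3 Proof of Proposition 2

Write $P$ for expectation over a new pair, and put $\tilde F=F(X)-F(X')$. Let $D$ be the difference of any two maps among $\tilde F$ and the $\tilde g$ with $g\in\bigcup_\tau\mathcal C_\tau$. Then $PD=0$. By Lemma S.1(ii), the gradient of $D$ in $(\xi,\xi')$ has Hilbert–Schmidt norm at most $C$. Applying the Poincaré inequality to $D$ and to $\|D\|^2$ gives

$$
P\|D\|^2\le C,\qquad P\|D\|^4\le C_1P\|D\|^2.\tag{S.8}
$$

Put $d_\tau^2=P\|\tilde g_\tau-\tilde F\|^2=2\,\mathrm{Var}\{g_\tau(\hat\xi)-F(X)\}$. The risk of $\check F$ is at most $\mathrm Ed_{\hat\tau}^2/2+C/N$. By (S.8), the proposition is trivial if $w_\tau>n$. So fix $\tau$ with $w_\tau\le n$, and fix $g\in\mathcal C_\tau$.

*Fitting.* Let $P_N$ be the empirical mean over the third part, and let $D=\tilde g_\tau-\tilde g$. This map lies in $\mathcal L\otimes\mathbb H$ for a fixed space $\mathcal L$ of real functions, of dimension $p\le Cw_\tau$.

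The least squares property gives $P_N\|D\|^2\le2P_N\langle\tilde Y-\tilde g,D\rangle$. In this inequality, the error $\epsilon-\epsilon'$ may be replaced by its empirical projection onto $\mathcal L\otimes\mathbb H$. By (B3), that projection has expected squared empirical norm at most $2\kappa p/N$. Hence

$$
\mathrm EP_N\|D\|^2\le C\big(P\|\tilde g-\tilde F\|^2+p/N\big).
$$

To pass from $P_N$ to $P$, we use an offset process, as in Liang et al. (2015):

$$
\Psi=\sup_{u\in\mathcal L}\{(P-P_N)(1-\cos u)-Pu^2/8\}.
$$

Let $\sigma_i$ be independent random signs. For 1-Lipschitz $\phi$ and any function $o$, Lemma 5 of Meir and Zhang (2003) gives

$$
\mathrm E\sup_u\Big\{\sum_i\sigma_i\phi(u_i)+o(u)\Big\}\le\mathrm E\sup_u\Big\{\sum_i\sigma_iu_i+o(u)\Big\}.
$$

Symmetrization, this inequality and expansion in an orthonormal basis of $\mathcal L$ yield

$$
\mathrm E\Psi\le\mathrm E\sup_{u\in\mathcal L}\{2P_N(\sigma u)-Pu^2/8\}\le8p/N.
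$$

Let $a^2=2/C_1$. Take $u=a\langle D,\zeta\rangle$, where $\zeta$ is standard normal on the finite-dimensional span of the values of $D$. Averaging over $\zeta$ turns $1-\cos u$ into $1-e^{-a^2\|D\|^2/2}$. Since $x-x^2/2\le1-e^{-x}\le x$ for $x\ge0$, (S.8) gives

$$
\tfrac14a^2P\|D\|^2\le\tfrac12a^2P_N\|D\|^2+\tfrac18a^2P\|D\|^2+\Psi.
$$

Therefore

$$
\mathrm Ed_\tau^2\le C\big(P\|\tilde g-\tilde F\|^2+w_\tau/N\big).\tag{S.9}
$$

*Selection.* For a given $m$, the sum of $e^{-5(r|I|+J)}$ over all terms is at most $m\sum_{l,r,J\ge1}e^{-2lr-5J}\le m/2$. Since $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, the corresponding sum over multisets is at most $e^m$. Thus $\sum_{\tau'}e^{-w_{\tau'}}\le1$.

Condition also on the third part. The variable $Z=\|\tilde Y-\tilde g_\tau\|^2-\|\tilde Y-\tilde g_{\tau'}\|^2$ has mean $d_\tau^2-d_{\tau'}^2$. By (B3) and (S.8), $PZ^2\le C(d_\tau^2+d_{\tau'}^2)$. We have $e^{\varphi(x)}\le1+x+x^2/2$ for all real $x$. So, for small $a_0$,

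$$
\mathrm Ee^{\mathcal T(\tau,\tau')}\le\exp\{Na_0(3d_\tau^2-d_{\tau'}^2)/2\}.
$$

It follows that

$$
W=\max_{\tau'}\{\mathcal T(\tau,\tau')-Na_0(3d_\tau^2-d_{\tau'}^2)/2-w_{\tau'}\}
$$

satisfies $\mathrm Ee^W\le1$, and hence $\mathrm EW\le0$.

The selection criterion at $\tau$ is at most $w_\tau+W+\frac32Na_0d_\tau^2$. Because $\mathcal T$ is antisymmetric, the criterion at $\hat\tau$ is at least

$$
w_{\hat\tau}-\mathcal T(\tau,\hat\tau)-w_\tau\ge-W-w_\tau-Na_0(3d_\tau^2-d_{\hat\tau}^2)/2.
$$

Hence $\mathrm Ed_{\hat\tau}^2\le6d_\tau^2+4w_\tau/(Na_0)$. Together with (S.9), this proves the proposition. □

## S.4 Proof of Theorem 1

Here and below, $J_k=\lceil(nb_k^2)^{1/(2s+1)}\rceil$.

For the upper bound, use the true scores and the single model $\sum_{k:\,nb_k^2\ge1}g_k(\xi_k)$, with $g_k\in\mathcal S_{J_k}\otimes\mathbb H$ and the same gradient constraint. Its dimension is at most $CnR_0(n)$. By Lemma S.3 and (A3), it approximates $F$, up to a constant, with squared error at most $CR_0(n)$. The fitting argument of Section S.3 applies unchanged, and the intercept costs $C/n$.

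For the lower bound, take independent standard normal scores and errors, with responses on a fixed line in $\mathbb H$. Let $\phi\ne0$ be smooth and supported in $(0,1)$. Put

$$
\phi_{kl}(x)=cb_kJ_k^{-s}\{\phi(J_kx-l)-\phi(-J_kx-l)\},\qquad0\le l<J_k.
$$

For small $c$, every choice of signs in $f_k=\sum_l\pm\phi_{kl}$ satisfies (B2). The variables $\phi_{kl}(\xi_k)$ are orthogonal, with squared norms of order $b_k^2J_k^{-2s-1}\le1/n$. Changing one sign thus changes the law of the sample by a Kullback–Leibler divergence of at most $1/2$ if $c$ is small.

Apply Assouad's lemma (Tsybakov (2009), Theorem 2.12) to the signs with $k\le p$, and let $p\to\infty$. This gives the lower bound $c\sum_kb_k^2J_k^{-2s}\ge cR_0(n)$. □

## S.5 Proof of Theorem 2

### Upper bound

The Poincaré inequality gives $\mathrm E\|F(X)\|^4\le C$. So the projection in the definition of $\hat F$ and the event $\mathcal E^c$ together cost at most $C/n$ and a constant factor. It suffices to find, on $\mathcal E$, a good code and a good map for Proposition 2. All expectations below carry the factor $1_{\mathcal E}$.

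*The code.* Let $c_2\le\min(c_1,1/16)$ be a small constant. Put

$$
\delta_k^2=\frac{M_k}{Nb_k^2},\qquad\mathcal K=\{k:\delta_k^2\le c_2\},\qquad K=\max(\mathcal K\cup\{1\}),\qquad m=\lceil4\kappa+1\rceil K.
$$

By (2.2), $m\le m_*$ and $nb_K^2\ge1$. Hence

$$
\frac Kn+\sum_{k\notin\mathcal K}b_k^2+\sum_{k\in\mathcal K}\Big(b_k^2\delta_k^2+b_k^2J_k^{-2s}+\frac{J_k}n\Big)\le CR(n).\tag{S.10}
$$

For $k\in\mathcal K$, take $I_k$ from Proposition 1 with $t=b_k$, and put $\varepsilon_k^2=\sum_{j\notin I_k}u_{jk}^2$. Then $\mathrm E\varepsilon_k^2\le C\delta_k^2$. By Lemma S.2, $I_k\subset\{1,\dots,m\}$. Let $u_k$ be as in that lemma.

Let $\mathcal K'=\{k\in\mathcal K:\varepsilon_k\le1/4\}$. For $k\in\mathcal K'$, the interval $I_k$ is nonempty by Lemma S.1(iii). Let $r_k$ be the largest integer with $2^{-r_k}\ge\max(\varepsilon_k,\delta_k)$. Let $v_k$ be a net point within $2^{-r_k}$ of the restriction of $u_k$ to $I_k$.

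Let $\tau$ consist of $m$ and the terms $(I_k,r_k,v_k,J_k)$, $k\in\mathcal K'$. It is admissible, because the matrix with columns $u_k$ satisfies (3.1). The matrix $V$ attached to $\tau$ then satisfies

$$
|V_k-u_k|\le2^{2-r_k}\le8\max(\varepsilon_k,\delta_k).\tag{S.11}
$$

Since $r_k\le\log_2(1/\delta_k)$, we have

$$
\mathrm E\big(r_k|I_k|\,1_{\{k\in\mathcal K'\}}\big)\le CM_k\log\frac{Nb_k^2}{M_k}\le C\int_0^n\min(b_k^2,M_k/y)\,dy.
$$

As $R$ is nonincreasing, this and (S.10) give $\mathrm Ew_\tau\le C\int_0^nR(y)\,dy$.

*The map.* For $k\in\mathcal K$, let $g_k$ approximate $f_k$ as in Lemma S.3 with $J=J_k$. Put $a_k=\mathrm Eg_k'(\xi_k)$, with the expectation taken over $\xi_k$ alone, and $g_k^0(x)=g_k(x)-xa_k$. Define

$$
g(z)=\sum_{k\in\mathcal K}\langle u_k,z\rangle a_k+\sum_{k\in\mathcal K'}g_k^0(\langle V_k,z\rangle).
$$

Both matrices of directions have norm at most 2. So $\sum_j\|\partial_jg\|^2\le C\sum_kb_k^2$, and $g\in\mathcal C_\tau$ if $L_0$ is large. We have $F(X)-g(\hat\xi)=f_0+D_1+D_2+D_3$, where

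$$
D_1=\sum_{k\notin\mathcal K}f_k(\xi_k)+\sum_{k\in\mathcal K}(f_k-g_k)(\xi_k)+\sum_{k\in\mathcal K\setminus\mathcal K'}g_k^0(\xi_k),
$$

$$
D_2=\sum_{k\in\mathcal K}(\xi_k-\langle u_k,\hat\xi\rangle)a_k,\qquad D_3=\sum_{k\in\mathcal K'}\{g_k^0(\xi_k)-g_k^0(\langle V_k,\hat\xi\rangle)\}.
$$

The variances below are taken over the new observation. By (A3), Lemma S.3 and the definition of $\mathcal K'$,

$$
\mathrm{Var}\,D_1\le C\sum_{k\notin\mathcal K}b_k^2+C\sum_{k\in\mathcal K}b_k^2(J_k^{-2s}+\varepsilon_k^2).
$$

The $a_k$ are deterministic. Lemma S.2, applied to each coordinate of $\mathbb H$, gives $\mathrm E\,\mathrm{Var}\,D_2\le CK/N$.

For $D_3$, put $\tilde e_k=A^*V_k$ and $\tilde\xi_k=\langle V_k,\hat\xi\rangle=\langle\tilde e_k,\xi-\bar\xi\rangle$. The gradient of $D_3$ in $\xi$ is

$$
\sum_{k\in\mathcal K'}\{g_k'(\xi_k)-g_k'(\tilde\xi_k)\}\otimes\tilde e_k+\sum_{k\in\mathcal K'}\{g_k'(\xi_k)-a_k\}\otimes(e_k-\tilde e_k).
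$$

Since $\|A^*V\|\le C$, the first sum has squared Hilbert–Schmidt norm at most $C\sum_kb_k^2(\xi_k-\tilde\xi_k)^2$. The second is a sum of centered maps of single scores, so (A3) applies to it. This is why the linear parts were separated. The Poincaré inequality now gives

$$
\mathrm{Var}\,D_3\le C\sum_{k\in\mathcal K'}b_k^2\big(|e_k-\tilde e_k|^2+\langle\tilde e_k,\bar\xi\rangle^2\big).
$$

The sequence $\bar\xi$ is independent of the first part, so $\langle\tilde e_k,\bar\xi\rangle^2$ has conditional mean at most $C/N$. Also, $|e_k-\tilde e_k|\le|e_k-A^*u_k|+2|V_k-u_k|$. By Lemma S.2 and (S.11),

$$
\mathrm E\,\mathrm{Var}\,D_3\le C\sum_{k\in\mathcal K}b_k^2(\delta_k^2+K/N).
$$

Thus $\mathrm E\,\mathrm{Var}\{F(X)-g(\hat\xi)\}\le CR(n)$ by (S.10). Proposition 2 gives the upper bound.

### Lower bound

Section S.4 gives $\mathcal R_n\ge cR_0(n)$. Let $w_{kj}$ be the $j$th term of $M_k$ in (2.1), and put $M_k^+=\sum_{j\ge k}w_{kj}$.

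*Step 1: reduction to $M_k^+$.* For $j<k$, put $w'_{jk}=\min\{1,b_k^2\lambda_k^2/(\lambda_j-\lambda_k)^2\}$. Then $w_{kj}\le2b_k^2+2w'_{jk}$. By monotonicity of $b$ and $\lambda$, we have $w'_{jk}\le w_{lk}$ whenever $j\le l\le k$.

Let $\mathcal U=\{k:M_k^+\le nb_k^2\}$. Take first $l=j$, and then $l$ equal to the least element of $\mathcal U$ above $j$, if there is one. This gives

$$
\sum_{k\in\mathcal U,\,k>j}w'_{jk}\le\min(M_j^+,nb_j^2).
$$

Since $kb_k^2\le\kappa\le\kappa M_k^+$, it follows that

$$
\sum_k\min(nb_k^2,M_k)\le(3+2\kappa)\sum_k\min(nb_k^2,M_k^+).
$$

Also $\sum_k\min(nb_k^2,1)\le nR_0(n)$. So it suffices to show, for every $p\ge2$, that

$$
\mathcal R_n\ge cS/n,\qquad S=\sum_{k<p}\min(nb_k^2,W_k),\qquad W_k=\sum_{k<j\le p}w_{kj}.\tag{S.12}
$$

*Step 2: a prior on the eigenvectors.* We integrate by parts on the orthogonal group, as in the van Trees inequality of Wahl (2021). Here the direction of differentiation depends on the point of prediction.

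Let $\mu=0$, and let the scores and the error be independent standard normal variables. Let $(\psi_1,\dots,\psi_p)$ be a Haar-distributed orthonormal basis of a fixed $p$-dimensional subspace, and keep the other eigenvectors fixed. Take

$$
F=\sum_{k\le p}b_kh(\xi_k),\qquad h(x)=(\cos x-e^{-1/2})/2.
$$

These models belong to $\mathcal P(\lambda,b)$. For $k<j\le p$, let $\partial=\partial_{kj}$ be differentiation, with the observations fixed, along the rotation that has $\partial\psi_k=\psi_j$ and $\partial\psi_j=-\psi_k$. Write $r=r_{kj}=(\lambda_j/\lambda_k)^{1/2}\le1$. Then

$$
\partial\xi_k=r\xi_j,\qquad\partial\xi_j=-\xi_k/r,\qquad\partial F=b_kr\,h'(\xi_k)\xi_j-b_jr^{-1}h'(\xi_j)\xi_k.
$$

The derivative of the log-likelihood of one observation is

$$
s_{kj}=(r^{-1}-r)\xi_k\xi_j+\epsilon\,\partial F.
$$

It is odd in each of $\xi_k$ and $\xi_j$ and involves no other score. So the $s_{kj}$ are centered and mutually orthogonal. Considering $r^2\le1/2$ and $r^2>1/2$ separately, we get

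$$
\mathrm Es_{kj}^2\le\{(1-r^2)^2+4b_k^2\}/r^2\le17\,b_k^2r^2/w_{kj}.\tag{S.13}
$$

*Step 3: integration by parts.* From now on, $\xi$ denotes the scores of the new observation $X$. Let $\mathrm{He}_l$ be the monic Hermite polynomials. Put

$$
x_{kj}=w_{kj}\min(1,nb_k^2/W_k),\qquad v_{kj}=\frac{x_{kj}}{b_kr}\,\mathrm{He}_3(\xi_k)\,\xi_j .
$$

Then $x_{kj}\le w_{kj}$, $\sum_jx_{kj}\le nb_k^2$ and $\sum_{k,j}x_{kj}=S$.

Let $F^\dagger$ be any estimator with finite Bayes risk, and let $\pi$ be the joint density of the data and $X$ given the eigenvectors. By invariance, the Haar integral of $\partial_{kj}\{(F^\dagger(X)-F(X))v_{kj}\pi\}$ is zero. Summing over $k<j\le p$ gives

$$
\mathrm E\big[\{F^\dagger(X)-F(X)\}(Z_1+Z_2)\big]=\sum_{k,j}\mathrm E(v_{kj}\partial_{kj}F)=\frac{S}{2\sqrt e},\tag{S.14}
$$

where

$$
Z_1=\sum_{k,j}v_{kj}\sum_{i=1}^ns_{kj}^i,\qquad Z_2=\sum_{k,j}\{\partial_{kj}v_{kj}+v_{kj}(r^{-1}-r)\xi_k\xi_j\}.
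$$

The last equality in (S.14) uses $\mathrm E\{\mathrm{He}_3(\xi_k)\xi_k\}=0$ and $\mathrm E\{\mathrm{He}_3(\xi_k)h'(\xi_k)\}=\mathrm Eh^{(4)}(\xi_k)=1/(2\sqrt e)$.

By independence, orthogonality and (S.13),

$$
\mathrm EZ_1^2\le Cn\sum_{k,j}x_{kj}^2/w_{kj}\le CnS.
$$

The identities $x\,\mathrm{He}_3=\mathrm{He}_4+3\mathrm{He}_2$ and $\mathrm{He}_3'=3\mathrm{He}_2$ give

$$
Z_2=-\sum_k\frac{\sum_jx_{kj}}{b_k}\mathrm{He}_4(\xi_k)+\sum_{k,j}\frac{x_{kj}}{b_kr^2}\big\{(1-r^2)\mathrm{He}_4(\xi_k)+3\mathrm{He}_2(\xi_k)\big\}\mathrm{He}_2(\xi_j).
$$

All the summands are orthogonal. Hence

$$
\mathrm EZ_2^2\le C\sum_k\frac{(\sum_jx_{kj})^2}{b_k^2}+C\sum_{k,j}\frac{x_{kj}^2}{b_k^2r^4}.
$$

The first sum is at most $nS$. If $r^2>1/2$, then $x_{kj}\le nb_k^2\le4nb_k^2r^4$. If $r^2\le1/2$, then $x_{kj}\le w_{kj}\le4b_k^2r^4$. So the second sum is at most $4nS$.

Applying the Cauchy–Schwarz inequality to (S.14) proves (S.12). □

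## S.6 Proof of Theorem 3

*(i)* Restrict the procedure of Section 3 to codes whose intervals are singletons and for which $V_l=v_l$ for all $l$. Then $\check F$ is a plug-in estimator. To keep it additive, we replace the final projection by the safeguard given at the end of this part.

Repeat the upper bound of Section S.5 with

$$
\mathcal K=\{k:nb_k^2\ge1\},\qquad\delta_k^2=1/(16nb_k^2),
$$

and apply Proposition 1 with $t_k=c_3/k$ for a small $c_3$. This is permitted for large $n$, since $M_k(t_k)\le C$ and $K\le n^{1/(2\beta)}=o(\sqrt n)$. We obtain $b_k^2\,\mathrm E\varepsilon_k^2\le C/n$ and $r_k\le CJ_k$. So both $\mathrm Ew_\tau/n$ and the expected approximation error are at most $CR_0(n)$. We must check that $\tau$ belongs to the restricted list with high probability.

Put $x_j^\pm=\lambda_j(1\pm c_4/j)$. Choose $c_4$ so small that $x_j^--x_{j+1}^+\ge c_4\lambda_j/j$ for all $j$. For $x=x_j^\pm$, (2.4) shows that $\Sigma|\Sigma-x|^{-1}$ has norm at most $Cj$ and trace at most $Cj\log(2j)$. Apply (S.1) with $u=\log^2n$. Outside an event of probability at most $2me^{-\log^2n}$,

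$$
\big\||\Sigma-x|^{-1/2}(\hat\Sigma-\Sigma)|\Sigma-x|^{-1/2}\big\|<1\qquad\text{for all }x=x_j^\pm,\ j\le m.
$$

Then no eigenvalue crosses any of these points along the segment from $\Sigma$ to $\hat\Sigma$. So $\hat\lambda_j\in[x_j^-,x_j^+]$ for $j\le m$.

Suppose that $j,j+1\in I_k$. Then $\hat\lambda_j\ge\lambda_k/3$, so $j\le Ck$ and $\hat\lambda_j-\hat\lambda_{j+1}\ge c\lambda_k/k$. For small $c_3$, this contradicts the last assertion of Proposition 1. Thus $I_k=\{j(k)\}$ for $k\in\mathcal K'$.

By Lemma S.1(iii), $u_{j(k),k}^2\ge11/16$, and each row of $(u_{jk})_{k\le m_*}$ has squared norm at most $5/4$. So the $j(k)$ are distinct, and the matrix with columns $v_k$ has norm at most 2. Hence $\tau$ is in the restricted list. On the rest of $\mathcal E$, the conditional risk is at most $C$ by (S.8). Thus $\mathrm E\{1_{\mathcal E}\|\check F(X)-F(X)\|^2\}\le CR_0(n)$.

For the safeguard we may use $\lambda$, which is fixed in the class. Replace $\check F$ by zero unless $\hat\lambda_{m_*}\ge\lambda_{m_*}/2$ and $\|\check F(\bar X)\|\le n^2$. The result is still a plug-in estimator.

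By the gradient constraint and (2.4), its norm at $x$ is at most $n^2+Cn^{\alpha/2}|x-\bar X|$. So $\mathcal E^c$ contributes at most $C/n$ to the risk. On $\mathcal E$, the first requirement holds, and $\|\check F(\bar X)\|\le\|\check F(X)\|+L_0|\hat\xi|$ has second moment at most $Cn$. The second requirement therefore fails on $\mathcal E$ with probability at most $Cn^{-3}$. This proves (i).

*(ii)* Take Gaussian $X$, a real response and $F=\sum_k\pm b_kh(\xi_k)$, with $h$ as in Section S.5. The usual sample covariance operator has the law of $\hat\Sigma$ with $n-1$ in place of $N$. So Lemma S.1 holds for either choice of operator.

Let $\mathcal A$ be the space of sums of square integrable functions of the single variables $\langle X,\hat\psi_j\rangle$, $j\le m_*$. It does not depend on the signs in $F$. Averaging over independent signs shows that the maximal risk of a plug-in estimator is at least

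$$
\sum_kb_k^2\,\mathrm E\,\mathrm{dist}^2(h(\xi_k),\mathcal A).\tag{S.15}
$$

Identify the second Gaussian chaos with the symmetric Hilbert–Schmidt operators. The component of $h(\xi_k)$ in this chaos is a fixed nonzero multiple of $e_k\otimes e_k$. The component of any element of $\mathcal A$ lies in the span of the $A_j\otimes A_j$, where $A_j$ is the $j$th row of $A$.

The Gram matrix of these tensors is the entrywise square of $AA^*$. On $\mathcal E$, it is at least $4/9$ by Lemma S.1(ii) and Schur's product theorem. So the projection of $e_k\otimes e_k$ onto their span has squared norm at most $9Z/4$, where $Z=\sum_jA_{jk}^4$. Hence

$$
\mathrm{dist}^2(h(\xi_k),\mathcal A)\ge c\quad\text{on }\mathcal E\cap\{Z\le1/4\}.
$$

Let $L=480$, and let $\Pi$ be the projection onto the span of $\psi_k,\dots,\psi_{k+L-1}$. Let $\Sigma'$ be obtained from $\Sigma$ by replacing the corresponding eigenvalues by $\lambda_k$. The Kullback–Leibler divergence between the two laws of the predictor sample is at most $CnL^3/k^2$. For $k\ge C\sqrt n$, their total variation distance is thus at most $1/10$, and $\lambda_k\le\frac32\lambda_{k+L-1}$.

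Put $p_j=\lambda_k|\Pi\hat\psi_j|^2/\hat\lambda_j$ for $j\le m_*$. By Lemma S.1(ii), $\mathcal E$ is contained in

$$
\mathcal E'=\Big\{\max_jp_j\le2,\ \sum_jp_j\le2L\Big\}.
$$

The $p_j$, and the law of the sample under $\Sigma'$, are invariant under rotations of the range of $\Pi$. Averaging over these rotations gives

$$
\mathrm E_{\Sigma'}(Z1_{\mathcal E'})=\frac3{L(L+2)}\,\mathrm E_{\Sigma'}\Big(1_{\mathcal E'}\sum_jp_j^2\Big)\le\frac{12}L.
$$

So $\mathrm P_\Sigma(\mathcal E\cap\{Z>1/4\})\le48/L+1/10=1/5$. For large $n$, (S.15) is therefore at least

$$
c\sum_{k\ge C\sqrt n}k^{-2\beta}\ge cn^{-(2\beta-1)/2}.\qquad\square
$$
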